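\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Exact $L^2$-flattening rates on curves]{Exact $L^2$-Flattening Rates for Self-similar Measures on Non-degenerate Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be the lift of a non-atomic self-similar measure $\mu$ on $\R$ to a non-degenerate graph in $\R^d$. For every integer $n\geq1$ we determine the growth exponent of $\norm{\hat\nu}_{L^{2n}(B(R))}$, equivalently the $L^2$-dimension of $\nu^{*n}$, in terms of three dimensions attached to $\mu$. No separation condition is assumed. The same exponent is an upper bound on every non-degenerate $C^d$ curve. On graphs we also prove that $\norm{\hat\nu}_{L^p(B(R))}\asymp\norm{\hat\mu}_{L^p(-R,R)}$ for all large real $p$. These results sharpen the flattening theorem of Algom and Khalil.
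\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of main results}
Let $d\geq2$, let $\mu$ be a non-atomic self-similar measure on $\R$, and let $U\supset\supp\mu$ be an open interval. A $C^d$ curve $Q:U\to\R^d$ is \emph{non-degenerate} if $\det[Q^{(1)}\cdots Q^{(d)}]$ has no zeros. An analytic curve is \emph{non-trapped} if this determinant is not identically zero. We write $m_Q$ for the largest order to which it vanishes on $\supp\mu$, so $m_Q=0$ for non-degenerate curves. We call $Q$ a \emph{graph} if $Q(x)=(x,g(x))$. The basic example is the moment curve $(x,x^2,\dots,x^d)$.

Put $\nu=Q\mu$. For $Q$ non-trapped, or non-degenerate and $C^{d+1}$, Algom and Khalil \cite[Theorem 1.1]{AK} proved that
\begin{equation}\label{eq:AK}
\text{for every $\e>0$ there is $p$ such that}\quad \norm{\hat\nu}_{L^p(B(R))}^p\ll_\e R^\e .
\end{equation}
We find the true growth exponent for every even $p$. Let $\D_\delta$ be the grid of half-open cubes of side $\delta$. For a measure $\theta$ and $q>1$, set
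\[
\tau_q(\theta)=\liminf_{\delta\to0}\frac{\log\sum_{I\in\D_\delta}\theta(I)^q}{\log\delta},\qquad \dim_2\theta=\tau_2(\theta).
\]
Let $s_\infty$ be the supremum of the $a$ such that $\mu(I)\ll|I|^a$ for all intervals $I$. It is positive by \cite[Proposition 2.2]{FL}. Given an integer $n\geq1$, write
\[
s=\dim_2\mu,\qquad s_n=\dim_2\mu^{*n},\qquad \tau=\tau_{2n}(\mu),
\]
and define
\begin{equation}\label{eq:Delta}
b_k=\frac1k\left(\tau+(k-1)s_n+\binom{k-1}{2}\right),\qquad
\Delta=\min\{\,ns,\ d-1+s_n,\ b_2,\dots,b_d\,\}.
\end{equation}

\begin{thm}\label{thm:main}
Let $n\geq1$. Suppose that $Q$ is a non-degenerate $C^d$ curve, or a non-trapped analytic curve with $2ns_\infty\geq\binom{d+1}2+m_Q$. Then for all $\e>0$ and $R\geq1$,
\[
\norm{\hat\nu}_{L^{2n}(B(R))}^{2n}\ll_\e R^{d-\Delta+\e}.
\]
If moreover $Q$ is a graph, or if $\Delta<d-1+s_n$, then
\[
\norm{\hat\nu}_{L^{2n}(B(R))}^{2n}=R^{d-\Delta+o(1)}\qquad\text{and}\qquad\dim_2\nu^{*n}=\Delta .
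\]
\end{thm}

The maps defining $\mu$ may overlap arbitrarily, and their ratios may be unequal or negative. The term $ns$ in \eqref{eq:Delta} corresponds to square-root cancellation. The term $d-1+s_n$ comes from the first coordinate, and $b_k$ comes from arcs of length $R^{-1/k}$.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item If $(2n-1)s_\infty\geq\binom{d+1}2+1+m_Q$, then $d-\dim_2\nu^{*n}\leq1-\dim_2\mu^{*n}$, with equality for graphs.
\item If $\Delta=ns$, then $\norm{\hat\nu}_{L^p(B(R))}^p=R^{d-ps/2+o(1)}$ for all real $p\in[2,2n]$.
\item If $\mu$ is Ahlfors regular and $Q$ is a planar $C^2$ graph with $g''\neq0$ everywhere, then $\dim_2\nu^{*n}=\min\{ns,1+s_n\}$ for every $n\geq1$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $ns\geq d$ and $\tau\geq(2n-1)s_\infty\geq\binom{d+1}2$, which force $\Delta=d-1+s_n$. Part (2) follows from H\"older's inequality and the lower bound $\norm{\hat\nu}^2_{L^2(B(R))}\geq R^{d-s-o(1)}$ of Proposition \ref{prop:lower} below. In (3) we have $\tau=(2n-1)s$ and $s_n\geq s$, so $b_2\geq ns$.
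\end{proof}

Tsujii's theorem \cite{Ts} implies that $s_n\to1$ (see \cite[\S2.3]{AK}). Thus part (1) contains \eqref{eq:AK}, for both classes of curves and with one derivative fewer.

For large exponents on graphs, we can remove both the parity condition and the factor $R^{o(1)}$.

\begin{thm}\label{thm:large}
Let $Q$ be a graph which is non-degenerate and $C^d$, or non-trapped and analytic. There is $p_0=p_0(\mu,Q)$ such that for all real $p\geq p_0$ and all $R\geq1$,
\[
\norm{\hat\nu}_{L^p(B(R))}\asymp_p\norm{\hat\mu}_{L^p(-R,R)}.
\]
\end{thm}

On a non-degenerate graph, the only exponents $p\geq2$ left undetermined are therefore the non-even ones between the ranges of Corollary \ref{cor:main}(2) and Theorem \ref{thm:large}. There we have only the bounds given by interpolation. For curves that are not graphs, we do not claim equality when $\Delta=d-1+s_n$. Indeed, $\hat\nu$ may then decay polynomially whatever the value of $s_n$, by \cite[Proposition 1.5]{AK}.

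\subsection{Prior results}
Algom and Orponen \cite{AO} extended \eqref{eq:AK} to uniformly perfect measures on planar $C^2$ graphs of non-vanishing curvature. That class of measures is larger than ours. Like \cite{AK}, their theorem does not give the exponent for a prescribed $p$.

Sharp exponents are known for the \emph{worst} $s$-Frostman measure on a curved planar graph. Following work of Orponen \cite{Or} and of Orponen, Puliatti and Py\"or\"al\"a \cite{OPP}, Zhao and Zhao \cite{ZZ} bounded the sixth moment by $R^{2-\min\{3s,1+s\}+\e}$. On the parabola, higher moments do no better in that class. Corollary \ref{cor:main}(3) has the same shape, but it is exact for each individual measure and each $n$.

For example, let $\mu$ be the middle-thirds Cantor measure and $Q(x)=(x,x^2)$. Here $s=\log2/\log3$ and $s_3\geq s_2=\log(8/3)/\log3=3s-1$. So the sixth moment has exponent exactly $2-3s=0.107\ldots$, while the Frostman bound is $1-s=0.369\ldots$. For $n\geq4$ the exponent is $1-s_n$. At the other extreme, for Lebesgue measure \eqref{eq:Delta} gives $\Delta=d$ precisely when $2n\geq\binom{d+1}2+1$. This is the critical exponent of Arkhipov, Chubarikov and Karatsuba \cite{ACK}.

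Related mean value and decoupling estimates for fractal sets on curves are due to Biggs \cite{Bi}, to Chang, de Dios Pont, Greenfeld, Jamneshan, Li and Madrid \cite{CDG}, and to Demeter and Fu \cite{DF}. The first two also transfer additive information from the line to a curve. Our proof does not use decoupling.

\subsection{On the proof of Theorem \ref{thm:main}}
For a finite measure $\theta$ on $\R^l$, put
\[
\E(\theta,\delta)=\delta^l\int_{B(1/\delta)}|\hat\theta|^{2n}.
\]
Let $D_0=0$ and $D_j=\min\{ns,j-1+s_n\}$ for $j\geq1$. Define
\[
\phi(t)=t\tau+\sum_{j=1}^d(D_j-D_{j-1})\max\{1-jt,0\},\qquad \phi_*=\min_{[0,1]}\phi .
\]
The proof has two halves.

\begin{thm}\label{thm:upper}
For $Q$ and $n$ as in Theorem \ref{thm:main}, we have $\E(\nu,\delta)\ll_\e\delta^{\phi_*-\e}$ for $0<\delta\leq1$.
\end{thm}

\begin{prop}\label{prop:lower}
For every $C^d$ curve $Q$ and every $n\geq1$, we have $\E(\nu,\delta)\geq\delta^{\min\{ns,b_2,\dots,b_d\}+o(1)}$. If $Q$ is a graph, then also $\E(\nu,\delta)\geq\delta^{d-1+s_n+o(1)}$.
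\end{prop}

\begin{proof}[\textbf{Deduction of Theorem \ref{thm:main}}]
It suffices to show that $\phi_*\geq\Delta$, since the assertion about $\dim_2$ then follows from Lemma \ref{lem:fourier}. The function $\phi$ is piecewise linear, so its minimum is attained at $0$ or at some $1/k$ with $1\leq k\leq d$. We have $\phi(0)=D_d\geq\Delta$ and
\[
k\phi(1/k)=\tau+D_1+\dots+D_{k-1}.
\]
Choose $1\leq k'\leq k$ so that $D_j=j-1+s_n$ for $1\leq j<k'$ and $D_j=ns$ for $k'\leq j<k$. Then $k\phi(1/k)=k'b_{k'}+(k-k')ns$. As $b_1=\tau\geq ns$, this is at least $k\Delta$.
\end{proof}

To prove Theorem \ref{thm:upper} we count approximate solutions of $\sum_iQ(y_i)=\sum_iQ(y_i')$. After rescaling a short arc, the linearization at a point $x\in[0,1]^n$ is a Vandermonde system. Its first $j$ equations should have approximate solutions with probability about $\delta^{D_j}$, but resonances can spoil this for special $x$. The key point, proved in Section \ref{sec:vandermonde}, is that \emph{every compact set of positive dimension contains an $n$-tuple without resonances}.

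Section \ref{sec:upper} feeds this into a broad--narrow decomposition in the manner of Bourgain and Guth \cite{BG}, with absence of resonance in place of transversality. The narrow case is then zero-dimensional and costs only $\delta^{-\e}$. The passage from linear to non-linear maps is in the spirit of Hochman and Shmerkin \cite{HS}.

The key point and the lower bound both rest on Section \ref{sec:cluster}, which shows that a dimension deficit forces cylinders to cluster extremely tightly. This principle, and its derivation from a smoothing statement, are due to Hochman \cite{Ho} for entropy and to Shmerkin \cite{Sh} for $L^q$ norms. The higher-dimensional $L^q$ form, with an unsaturation hypothesis, is due to Corso and Shmerkin \cite{CS}. We need a version that is uniform over all sequences of contraction ratios, and we give a direct proof. The proof splits measures into two-point measures, an idea also used by Varj\'u \cite{Va}.

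\subsection{Notation}
We use the max norm $|\cdot|$, and $B(r)$ is the closed $r$-ball about $0$. The unit mass at $y$ is $[y]$. We write $S_\lambda$ for multiplication by $\lambda$, $\check\theta=S_{-1}\theta$, and $\theta^n$ for the product measure. Also $e(x)=e^{2\pi ix}$ and $\hat\theta(\xi)=\int e(\xi\cdot x)\,d\theta(x)$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on $\mu$, the maps generating it, $Q$, $n$ and $q$. All measures are finite, positive and compactly supported, unless multiplied by a complex density.

\section{Preliminaries}

\subsection{Moment sums and Fourier transforms}
For a measure $\eta$ on $\R^l$ and $q\geq2$, let
\[
\norm\eta_{q,\delta}^q=\delta^{-l}\int\eta(z+B(\delta))^q\,dz\asymp\sum_{I\in\D_\delta}\eta(I)^q .
\]
When $l=0$, $\norm\eta_{q,\delta}$ is the mass of $\eta$. We use the following facts without comment. The norm is monotone in $\eta$ and obeys the triangle inequality. It is invariant under translations, and under dilating $\eta$ and $\delta$ together. In particular, convolution with a measure of mass at most $1$ does not increase it. It changes by a bounded factor if $\delta$ does, or if mass is moved by $O(\delta)$. Finally, $\norm\eta_{q,\delta}\ll\norm\eta_{q,\rho}$ for $\delta\leq\rho$.

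\begin{lem}\label{lem:split}
Let $\delta\leq\rho$ and $c_i\geq0$, and let $\eta_i$ be supported in $y_i+B(C\rho)$. Then
\[
\Big\lVert\sum_ic_i\eta_i\Big\rVert_{q,\delta}\ll_C\Big\lVert\sum_ic_i[y_i]\Big\rVert_{q,\rho}\ \max_i\norm{\eta_i}_{q,\delta}.
\]
\end{lem}

\begin{proof}
Group the indices by the cube of $\D_\rho$ containing $y_i$, and use the triangle inequality within each group. The $\delta$-neighborhoods of the supports of the groups have bounded overlap.
\end{proof}

\begin{lem}\label{lem:fourier}
For a measure $\theta$ on $\R^l$,
\[
\delta^l\int_{B(1/\delta)}|\hat\theta|^2\asymp\norm\theta_{2,\delta}^2\asymp\theta*\check\theta(B(\delta))\asymp\sup_z\theta*\check\theta(z+B(\delta)).
\]
The resulting upper bound for the integral also holds on any translate of $B(1/\delta)$.
\end{lem}

\begin{proof}
The first comparison is standard; see \cite[\S2.6]{AK}. The others follow from $\theta*\check\theta(B(\delta))\geq\sum_{I\in\D_\delta}\theta(I)^2$ and Cauchy--Schwarz. For the last claim, majorize the translated ball by a translated Fej\'er kernel with Fourier support in $B(O(\delta))$, and expand the square.
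\end{proof}

Applying the lemma to $\theta^{*n}$ gives
\begin{equation}\label{eq:count}
\E(\theta,\delta)\asymp\norm{\theta^{*n}}_{2,\delta}^2\asymp\theta^{2n}\Big\{(y,y'):\Big|\sum_{i=1}^n(y_i-y_i')\Big|\leq\delta\Big\}.
\end{equation}
So, up to constants, $\E(\cdot,\delta)$ is monotone and insensitive to moving mass by $O(\delta)$. Also $\E(\cdot,\delta)^{1/2n}$ obeys the triangle inequality.

\subsection{Self-similar measures}
Write $\mu=\sum_ip_if_i\mu$, a finite sum with $p_i>0$, $f_i(x)=\lambda_ix+t_i$ and $0<|\lambda_i|<1$. After affine changes of coordinates, we assume that the convex hull of $\supp\mu$ is $[0,1/2]$. For a word $\omega$, let $f_\omega(x)=\lambda_\omega x+t_\omega$ be the corresponding composition and $p_\omega$ its weight.

Let $P_\delta$ be the set of words with $|\lambda_\omega|\leq\delta$ that have no proper prefix with this property. For $\delta\leq1$ we have $\mu=\sum_{\omega\in P_\delta}p_\omega f_\omega\mu$, and $|\lambda_\omega|\asymp\delta$ on $P_\delta$. These words have length $O(\log(2/\delta))$. Hence $\#P_\delta\ll\delta^{-O(1)}$, and $\lambda_\omega$ takes $O(\log(2/\delta))^{O(1)}$ values on $P_\delta$.

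\begin{lem}\label{lem:limits}
As $\delta\to0$, we have $\norm\mu_{q,\delta}^q=\delta^{\tau_q(\mu)+o(1)}$ and $\E(\mu,\delta)=\delta^{s_n+o(1)}$.
\end{lem}

\begin{proof}
The first statement is due to Peres and Solomyak \cite{PS}. Both follow from Fekete's lemma, once the two quantities are shown to be submultiplicative up to a constant. For the first, apply Lemma \ref{lem:split} to $\mu=\sum_{P_\rho}p_\omega f_\omega\mu$. For the second, apply it to the induced decomposition of $\mu^{*n}$. By Lemma \ref{lem:fourier} and H\"older's inequality, the pieces satisfy $\norm{f_{\omega_1}\mu*\dots*f_{\omega_n}\mu}^2_{2,\rho\delta}\ll\E(\mu,\delta)$.
\end{proof}

We also have the elementary inequalities
\[
s\leq s_n\leq1,\qquad ns\leq\tau,\qquad (2n-1)s_\infty\leq\tau\leq(2n-1)s.
\]

\subsection{Types and layers}
To obtain a convolution structure we group words by their ratios, as in \cite{GSSY}. Let $\Lambda$ be the set of distinct ratios $\lambda_i$. A \emph{type} is a finite word $\ba$ over $\Lambda$, and $\lambda_\ba$ is the product of its letters. The type of $\omega$ is $(\lambda_{\omega_1},\lambda_{\omega_2},\dots)$. Let $T_\delta$ be the set of types of the words in $P_\delta$. Let $\mu_\ba=\sum p_\omega[t_\omega]$, the sum being over all words of type $\ba$. This measure has mass at most $1$, and
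\begin{equation}\label{eq:types}
\mu_{\ba\bb}=\mu_\ba*S_{\lambda_\ba}\mu_\bb,\qquad \mu=\sum_{\ba\in T_\delta}\mu_\ba*S_{\lambda_\ba}\mu .
\end{equation}

The $m$-th iterate of the maps $f_i$ has polynomially many distinct ratios, all exponentially small in $m$. So, given $h>0$, we may pass to an iterate for which $\sum_{\lambda\in\Lambda}|\lambda|^h\leq1$. Since $T_\delta$ is prefix-free, we then have $\sum_{T_\delta}|\lambda_\ba|^h\leq1$, and therefore
\begin{equation}\label{eq:few}
\#T_\delta\ll\delta^{-h}.
\end{equation}

A \emph{system} in $\R^j$ is a family $\eta_\ba=L(\mu_\ba^m)$, where $L:\R^m\to\R^j$ is a fixed linear map. It satisfies the first identity in \eqref{eq:types}. Suppose $|\lambda_\ba|\leq\rho'\leq\rho\leq1$, and let $\bc$ and $\bc\bb$ be the prefixes of $\ba$ lying in $T_\rho$ and $T_{\rho'}$. Define the \emph{layer}
\[
\eta_\ba[\rho,\rho']=S_{\lambda_\bc}\eta_\bb .
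\]
It has mass at most $1$ and is supported in $B(O(\rho))$. Moreover $|\lambda_\bc|\asymp\rho$ and $|\lambda_\bb|\asymp\rho'/\rho$. Adjacent layers satisfy $\eta_\ba[\rho,\rho']*\eta_\ba[\rho',\rho'']=\eta_\ba[\rho,\rho'']$.

\subsection{Sublevel sets of polynomials}
Let $\norm G$ denote the largest modulus of a coefficient of a polynomial $G$.

\begin{lem}\label{lem:poly}
Let $\beta$ be a probability measure on $[0,1]$ with $\beta(I)\ll|I|^a$ for all intervals $I$, where $a>0$. Let $G\neq0$ have degree at most $d$ in each of its $n$ variables. Then $\beta^n\{|G|\leq t^n\norm G\}\ll t^{a/d}$ for $0<t<1$, uniformly in $G$.
\end{lem}

\begin{proof}
For $n=1$, factoring $G$ shows that $|G(x)|\gg\norm G\min\{1,r\}^d$ on $[0,1]$, where $r$ is the distance from $x$ to the nearest complex root. This gives the claim. In general, write $G=\sum_kG_k(x')x_n^k$ and choose $k$ with $\norm{G_k}=\norm G$. If $|G(x)|\leq t^n\norm G$, then either $|G_k(x')|\leq t^{n-1}\norm{G_k}$ or $|G(x',x_n)|\leq t\norm{G(x',\cdot)}$. Induction and Fubini's theorem finish the proof.
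\end{proof}

\section{Dimension deficit forces clustering}\label{sec:cluster}

Fix $q\geq2$ and a system $(\eta_\ba)$ in $\R^j$, and abbreviate $\norm\cdot_{q,\delta}$ to $\norm\cdot_\delta$. Constants may depend on the system. For $0\leq l\leq j$, let $\Pi_l$ be the set of linear maps $\R^j\to\R^l$ with orthonormal rows. Let $\alpha_l$ be the largest number such that
\[
\norm{\pi\eta_\ba}_{|\lambda_\ba|}^q\ll_\e|\lambda_\ba|^{\alpha_l-\e}\qquad\text{for all $\e>0$, all types $\ba$ and all $\pi\in\Pi_l$}.
\]
It is non-negative, and it is finite because $\eta_\ba$ has mass at least $|\lambda_\ba|^{O(1)}$. By rescaling,
\begin{equation}\label{eq:layer}
\norm{\pi\eta_\ba[\rho,\rho']}_{\rho'}^q\ll_\e(\rho'/\rho)^{\alpha_l-\e}\qquad(\pi\in\Pi_l).
\end{equation}

\begin{prop}\label{prop:cluster}
Suppose that $1\leq l\leq j$ and $\alpha_l<\alpha_{l-1}+q-1$. Let $M>1$ and $\e>0$. For every small enough $\delta$ there are $\ba\in T_\delta$ and $\pi\in\Pi_l$ with
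\[
\norm{\pi\eta_\ba}_{\delta^M}^q\geq\delta^{\alpha_l+\e}.
\]
\end{prop}

For the rest of this section, put $\alpha=\alpha_l$ and $\kappa=\alpha_{l-1}+q-1-\alpha>0$. In the next two lemmas $\eta=\pi\eta_\ba$ with $\pi\in\Pi_l$, and the estimates are uniform in $\pi$ and $\ba$.

\subsection{A gain in one layer}

\begin{lem}\label{lem:one}
Let $N\geq1$ be an integer. Let $w,w_1,\dots,w_{N^2}\in\R^l$ satisfy $\rho'\leq|w|\leq\rho/N$ and $|w_i-w|\leq|w|/N^2$. Let $\beta$ be the convolution of the measures $\frac12([0]+[w_i])$. Then
\[
\norm{\beta*\eta[\rho,\rho']}_{\rho'}^q\ll_\e N^{-\kappa}(\rho'/\rho)^{\alpha-\e}.
\]
\end{lem}

\begin{proof}
Put $r=|w|$. Lemma \ref{lem:split} gives
\[
\norm{\beta*\eta[\rho,\rho']}_{\rho'}\ll\norm{\beta*\eta[\rho,r]}_r\,\norm{\eta[r,\rho']}_{\rho'}.
\]
In the first factor we may replace each $w_i$ by $w$, since this moves mass by at most $r$. Then $\beta$ becomes a binomial law on $\Z w$, which is unimodal with largest atom $O(1/N)$. It is therefore dominated by a combination, of total weight $O(1)$, of translates of $u=N^{-1}\sum_{i=1}^N[iw]$. Using Lemma \ref{lem:split} again,
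\begin{equation}\label{eq:three}
\norm{\beta*\eta[\rho,\rho']}_{\rho'}\ll\norm{\eta[\rho,Nr]}_{Nr}\,\norm{u*\eta[Nr,r]}_r\,\norm{\eta[r,\rho']}_{\rho'}.
\end{equation}

Let $\pi':\R^l\to\R^{l-1}$ have orthonormal rows and kernel $\R w$. Then
\[
\big(u*\eta[Nr,r]\big)(z+B(r))\ll N^{-1}\big(\pi'\eta[Nr,r]\big)(\pi'z+B(O(r))),
\]
and the left side vanishes unless $|z|\ll Nr$. Since $\pi'\pi\in\Pi_{l-1}$, integrating and using \eqref{eq:layer} gives
\[
\norm{u*\eta[Nr,r]}_r^q\ll N^{1-q}\norm{\pi'\eta[Nr,r]}_r^q\ll_\e N^{1-q-\alpha_{l-1}+\e}=N^{-\kappa-\alpha+\e}.
\]
Now apply \eqref{eq:layer} to the other two factors in \eqref{eq:three}.
\end{proof}

\subsection{Smoothing by a measure of positive dimension}

\begin{lem}\label{lem:smooth}
For every $\sigma>0$ there is $c>0$ with the following property. Let $\delta=|\lambda_\ba|$. Let $\theta$ be a probability measure on a unit cube of $\R^l$ with $\theta(z+B(\delta))\leq\delta^\sigma$ for all $z$. Then $\norm{\theta*\eta}_\delta^q\ll_\sigma\delta^{\alpha+c}$.
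\end{lem}

\begin{proof}
Decreasing $\sigma$, assume that $A=8l/\sigma$ is an integer. Let $k$ be a large even integer, to be chosen independently of $\delta$, and put $K=k^A$. Thus $k^l=K^{\sigma/8}$. We may assume $\delta$ is small. Let $m$ be the largest integer with $K^{-m}\geq\delta$. After translating $\theta$ and moving its mass by $O_K(\delta)$, we may assume that it lives on the points
\[
\sum_{i=1}^my_iK^{-i},\qquad y_i\in\{0,\dots,K-1\}^l,
\]
and that its atoms have mass $O_K(\delta^\sigma)$.

\emph{Step 1: reduction to binary measures.} Consider a probability measure on these points such that, given $y_1,\dots,y_{i-1}$, the digit $y_i$ is either determined or uniform on two values at distance at least $k$. Call the second alternative a \emph{split}. Call the measure \emph{binary} if at least $m/A$ splits occur along every point of its support.

We claim that every set of more than $K^{\sigma m/2}$ points carries a binary measure. First pass to a subset of at least $K^{3\sigma m/8}$ points on which each $y_i$ is constant modulo $k$. Distinct $i$-th digits are now at distance at least $k$.

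Next, any $2^mK^{lH}$ such strings of length $m$ carry a measure with at least $H$ splits along each point. This is trivial for $H=0$, and otherwise follows by induction on $m$. Indeed, either one first digit accounts for $2^{m-1}K^{lH}$ strings, or two first digits each account for $2^{m-1}K^{l(H-1)}$ strings. For $H=\lceil m/A\rceil$ and large $m$ we have $2^mK^{lH}\leq K^{3\sigma m/8}$, which proves the claim.

Subtract from $\theta$ the largest possible multiple of a binary measure carried by its support, and repeat. Each subtraction removes an atom. We end with at most $K^{\sigma m/2}$ atoms, of total mass $O_K(\delta^{\sigma/2})$. Their contribution is acceptable by the definition of $\alpha$. By the triangle inequality, we may thus assume that $\theta$ is binary.

\emph{Step 2: a gain for $\Theta=(\theta*\check\theta)^{*k/2}$.} The measure $\Theta$ is the law of a signed sum of $k$ independent points with law $\theta$. Put $\rho_i=kK^{-i}$. Given the first $i-1$ digits of all $k$ points, let $\beta_i$ be the law of the contribution of their $i$-th digits. It is a translate of a convolution of measures $\frac12([0]+[w])$, one for each split, with $\rho_i\leq|w|\leq\rho_{i-1}/k$.

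Under the same conditioning, let $\Theta_i$ be the law of the contribution of the digits $i,\dots,m$, convolved with $\eta[\rho_{i-1},\rho_m]$. It is supported in $B(O(\rho_{i-1}))$, with a constant independent of $k$. So for $2\leq i\leq m$, Lemma \ref{lem:split} gives
\[
\norm{\Theta_i}_{\rho_m}\leq C\,\norm{\beta_i*\eta[\rho_{i-1},\rho_i]}_{\rho_i}\max\norm{\Theta_{i+1}}_{\rho_m},
\]
where the maximum is over the $i$-th digits and $C$ is independent of $k$. We iterate this, after conditioning on the first digits and discarding the remaining convolution factors of $\eta$. The result is
\[
\norm{\Theta*\eta}_\delta\ll C^m\max\prod_{i=2}^m\norm{\beta_i*\eta[\rho_{i-1},\rho_i]}_{\rho_i},
\]
where the maximum is over $k$-tuples of points of $\supp\theta$. By \eqref{eq:layer}, the $q$-th power of each factor is $O_\e(K^{-\alpha+\e})$.

Any $k$-tuple has at least $km/A$ splits in total. So at least $m/2A$ indices $i$ have at least $k/2A$ splits. Fix such an $i\geq2$, and put $N=\lfloor k^{1/(2l+3)}\rfloor$. The vectors $w$ of these splits fall into $O(N^{2l}\log K)$ classes, within each of which $|w'-w|\leq|w|/N^2$. If $k$ is large, some class contains $N^2$ of them. Lemma \ref{lem:one} then improves the bound for this factor by $N^{-\kappa}$. Hence
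\[
\norm{\Theta*\eta}_\delta^q\ll_K\big(C_\e K^{-\alpha+\e}N^{-\kappa/2A}\big)^m,
\]
with $C_\e$ independent of $k$. Now $N$ exceeds a fixed positive power of $K$. Choosing first $\e$ small and then $k$ large, we obtain $\norm{\Theta*\eta}_\delta^q\ll\delta^{\alpha+c'}$ for some $c'>0$.

\emph{Step 3: from $\Theta$ to $\theta$.} Give $\R^l$ the measure $\delta^{-l}dz$, and let $\Psi(z)=\eta(z+B(\delta))\leq1$. Then $\norm{\theta*\eta}_\delta=\norm{\theta*\Psi}_{L^q}$. The values $\Psi\leq\delta^{\alpha+l+1}$ contribute negligibly. The rest of $\Psi$ is bounded by a sum of $O(\log(1/\delta))$ functions $2t1_E$ with $t1_E\leq\Psi$.

For such an $E$, let $\gamma=\norm{\theta*1_E}_{L^2}^2/\norm{1_E}_{L^2}^2$. Since $\hat\Theta=|\hat\theta|^k$, Plancherel's theorem and the inequalities of Jensen and H\"older give
\[
\gamma^{k/2}\leq\frac{\langle\Theta*1_E,1_E\rangle}{\norm{1_E}_{L^2}^2}\leq\frac{\norm{\Theta*1_E}_{L^q}}{\norm{1_E}_{L^q}}.
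\]
As $0\leq\theta*1_E\leq1$ and $q\geq2$, it follows that
\[
\norm{\theta*t1_E}_{L^q}^q\leq\gamma\norm{t1_E}_{L^q}^q\leq\norm{\Theta*\eta}_\delta^{2/k}\norm\eta_\delta^{q-2/k}\ll_\e\delta^{\alpha+2c'/(kq)-\e}
\]
for every $\e>0$. Summing over the sets $E$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:cluster}}]
We first show that for every $\rho\in(0,1)$,
\begin{equation}\label{eq:fekete}
\sup\{\norm{\pi\eta_\bc}_\rho^q:\bc\in T_\rho,\ \pi\in\Pi_l\}\gg\rho^\alpha .
\end{equation}
Write the supremum as $c_0\rho^\alpha$. Cut a long type $\ba$ into $m\asymp_\rho\log(1/|\lambda_\ba|)$ elements of $T_\rho$ and a remainder of bounded length. Lemma \ref{lem:split} gives $\norm{\pi\eta_\ba}^q_{|\lambda_\ba|}\ll_\rho(Cc_0)^m|\lambda_\ba|^\alpha$, with $C$ independent of $\rho$. The maximality of $\alpha$ forces $Cc_0\geq1$, proving \eqref{eq:fekete}.

Choose $\bc$ and $\pi$ by \eqref{eq:fekete} with $\rho=\delta^M$. Write $\bc=\ba\bb$ with $\ba\in T_\delta$, so that $|\lambda_\bb|\asymp\delta^{M-1}$. Decompose $\pi\eta_\ba=\sum_Im_I\theta_I$, where $\theta_I$ is a probability measure on $I\in\D_{|\lambda_\ba|}$. By bounded overlap,
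\[
\delta^{M\alpha}\ll\sum_Im_I^q\,\norm{S_{1/\lambda_\ba}\theta_I*\pi\eta_\bb}^q_{|\lambda_\bb|}.
\]
Fix $\sigma>0$. Since $\sum m_I^q\leq\delta^{\alpha-o(1)}$, the cubes to which Lemma \ref{lem:smooth} applies contribute at most $\delta^{M\alpha+(M-1)c-o(1)}$. This is negligible. For the other cubes the last factor is at most $\delta^{(M-1)\alpha-o(1)}$, so these cubes satisfy $\sum m_I^q\geq\delta^{\alpha+o(1)}$. For each of them, some ball of radius $\delta^M$ has $\theta_I$-mass $\gg\delta^{M\sigma}$. Therefore
\[
\norm{\pi\eta_\ba}_{\delta^M}^q\geq\sum_Im_I^q\norm{\theta_I}^q_{\delta^M}\geq\delta^{\alpha+qM\sigma+o(1)}.
\]
Take $\sigma<\e/qM$.
\end{proof}

\section{Vandermonde projections}\label{sec:vandermonde}

For $x\in[0,1]^n$ and $1\leq j\leq d$, define $L_{x,j}:\R^n\to\R^j$ by
\[
L_{x,j}u=\Big(\sum_{i=1}^nu_ix_i^k\Big)_{0\leq k<j}.
\]
Call $x$ \emph{good} if, for all $1\leq j\leq d$, all $\e>0$ and all types $\ba$,
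\[
\norm{L_{x,j}(\mu_\ba^n)}_{2,|\lambda_\ba|}^2\ll_{x,\e}|\lambda_\ba|^{D_j-\e}.
\]

\begin{prop}\label{prop:good}
If $E\subset[0,1]$ is compact and has positive Hausdorff dimension, then $E^n$ contains a good point.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $x$.} Let $W_\delta\subset\R^n$ consist of the vectors whose entries have the form $t_\omega-t_{\omega'}$ with $\omega,\omega'\in P_\delta$. For $m\leq d$ and $w^1,\dots,w^m\in W_\delta$, regard the $m\times m$ minors of $[L_{x,d}w^1\cdots L_{x,d}w^m]$ as polynomials in $x$. Let $\mathcal G_\delta$ be the set of all such minors $G$ with $\norm G\geq\delta^{d+2}$. Then $\#\mathcal G_\delta\ll\delta^{-O(1)}$.

Take a Frostman measure $\beta$ on $E$, and let $M$ be large. By Lemma \ref{lem:poly} and the Borel--Cantelli lemma, $\beta^n$-almost every $x$ satisfies
\begin{equation}\label{eq:dioph}
|G(x)|\geq\delta^M\qquad\text{for all small dyadic $\delta$ and all $G\in\mathcal G_\delta$}.
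\end{equation}
We show that any such $x$ is good.

\emph{Step 2: clustering.} Fix $j$, and consider the system $\eta_\ba=L_{x,j}(\mu_\ba^n)$ with $q=2$. We must prove that $\alpha_j\geq D_j$. Let $l\geq0$ be the least index with
\begin{equation}\label{eq:least}
\alpha_j\geq\alpha_l+j-l.
\end{equation}
If $l=0$, then $\alpha_j\geq j\geq D_j$ and we are done. Otherwise, minimality gives $\alpha_l<\alpha_{l-1}+1$. Let $\e>0$ and let $\delta$ be small and dyadic. By Proposition \ref{prop:cluster} and Lemma \ref{lem:fourier}, there are $\ba\in T_\delta$ and $\pi\in\Pi_l$ such that
\begin{equation}\label{eq:Z}
(\mu_\ba*\check\mu_\ba)^n(Z)\gg\delta^{\alpha_l+\e},\qquad\text{where } Z=\{w\in W_\delta:|\pi L_{x,j}w|\leq\delta^{M+1}\}.
\end{equation}

\emph{Step 3: the structure of $Z$.} Put $m=j-l+1$, so that $\dim\ker\pi=m-1$ and $1\leq m\leq j$. We claim that one of the following holds:
\begin{enumerate}
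\item[(a)] $Z$ lies within $\delta$ of a linear subspace of dimension at most $m-1$;
\item[(b)] $m=j$, and $|\sum_iw_i|\leq\delta$ for all $w\in Z$.
\end{enumerate}
Suppose both fail. Choose $w^1\in Z$ with $|w^1|\gg\delta$, and with $|\sum_iw_i^1|>\delta$ if $m=j$. Then choose $w^2,\dots,w^m\in Z$, each at distance greater than $\delta$ from the span of its predecessors. Let $R_1,\dots,R_n\in\R^m$ be the rows of $[w^1\cdots w^m]$. The columns span a parallelepiped of volume $\gg\delta^m$. So there are distinct indices with
\[
|\det(R_{i_1},\dots,R_{i_m})|\gg\delta^m.
\]
The rows of $[L_{x,j}w^1\cdots L_{x,j}w^m]$ are $\sum_ix_i^kR_i$ for $0\leq k<j$.

If $m<j$, let $G$ be the minor formed by the rows $k=1,\dots,m$. By multilinearity, its coefficient of $x_{i_1}x_{i_2}^2\cdots x_{i_m}^m$ is $\det(R_{i_1},\dots,R_{i_m})$.

If $m=j$, let $G$ be the full determinant. Its row $k=0$ is $\Sigma=\sum_iR_i$, and $|\Sigma|>\delta$. Write $\Sigma=\sum_ac_aR_{i_a}$. The $R_i$ are bounded, so after reordering $|c_m|\gg\delta$. The coefficient of $x_{i_1}x_{i_2}^2\cdots x_{i_{m-1}}^{m-1}$ in $G$ is
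\[
\det(\Sigma,R_{i_1},\dots,R_{i_{m-1}})=\pm c_m\det(R_{i_1},\dots,R_{i_m}).
\]

In both cases $\norm G\gg\delta^{m+1}$, so $G\in\mathcal G_\delta$. But the $m$ vectors $L_{x,j}w^a$ are bounded and lie within $O(\delta^{M+1})$ of $\ker\pi$. Hence $|G(x)|\ll\delta^{M+1}$. This contradicts \eqref{eq:dioph} and proves the claim.

\emph{Step 4: conclusion.} By \eqref{eq:types}, $\mu_\ba$ is dominated by $\mu$ after its mass is moved by at most $\delta$. So Lemmas \ref{lem:fourier} and \ref{lem:limits} apply to bound the left side of \eqref{eq:Z}.

In case (a), some set of at most $m-1$ coordinates determines the others up to $O(\delta)$. Each remaining coordinate costs a factor $\delta^{s-o(1)}$. Since $s\leq1$, the mass of $Z$ is at most $\delta^{ns-(m-1)-o(1)}$. In case (b), its mass is $\ll\E(\mu,\delta)=\delta^{s_n+o(1)}$, and $m-1=j-1$.

Either way, the mass of $Z$ is at most $\delta^{D_j-(m-1)-o(1)}$. Comparing with \eqref{eq:Z} and letting $\delta\to0$ and then $\e\to0$, we get $\alpha_l+m-1\geq D_j$. Now \eqref{eq:least} gives $\alpha_j\geq D_j$.
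\end{proof}

\section{Upper bounds: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We prove a uniform statement for non-degenerate curves, from which the analytic case will follow.

\begin{prop}\label{prop:uniform}
Let $\mathcal Q$ be a compact subset of $C^d([0,1/2],\R^d)$ consisting of non-degenerate curves. Then $\E(Q\mu,\delta)\ll_{\mathcal Q,\e}\delta^{\phi_*-\e}$ for all $Q\in\mathcal Q$ and $0<\delta\leq1$.
\end{prop}

Fix $\e\in(0,1)$, and arrange \eqref{eq:few} with $h=\e$. Good points are defined with respect to this iterate. By \eqref{eq:types},
\begin{equation}\label{eq:reduce}
\E(Q\mu,\delta)\ll\delta^{-2n\e}\max_{\ba\in T_\delta}\E(Q\mu_\ba,\delta).
\end{equation}
For $\ba\in T_\delta$ and an interval $J$, write $\nu_J=Q(\mu_\ba|_J)$. The estimates in the next two subsections are uniform in $\ba$ and in $Q\in\mathcal Q$.

\subsection{A multilinear estimate near a good point}

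\begin{lem}\label{lem:multi}
For each good $x$ there is $r_x\in(0,1)$ with the following property. Let $I=[t,t+\rho)$ with $t\in[0,1/2]$ and $\delta\leq\rho\leq r_x$. Let $J_1,\dots,J_n\subset I$ be intervals with $J_i\subset t+\rho(x_i+B(r_x))$. Then
\[
\delta^d\int_{B(1/\delta)}\prod_{i=1}^n|\hat\nu_{J_i}|^2\ll_{x,\e}\delta^{-\e}\mu(5I)^{2n}\prod_{j=1}^d\min\{1,\delta/\rho^j\}^{D_j-D_{j-1}}.
\]
\end{lem}

\begin{proof}
Call $(y,y')$ a \emph{solution} if $y_i,y_i'\in J_i\cap[0,1/2]$ and $|\sum_i(Q(y_i)-Q(y_i'))|\leq\delta$. By Lemma \ref{lem:fourier}, it suffices to bound the $\mu_\ba^{2n}$-mass of the solutions. Using non-degeneracy, define scalar functions $\gamma_j$ by
\[
Q(t+\rho u)-Q(t)=\sum_{j=1}^d\gamma_j(u)\,\frac{\rho^jQ^{(j)}(t)}{(j-1)!}.
\]
Taylor's theorem for $Q'$ shows that $\gamma_j'(u)=u^{j-1}+o(1)$ as $\rho\to0$. This is uniform in $Q$, $t$ and the admissible $u\in[0,1]$. In the coordinates $y_i=t+\rho u_i$ and $y_i'=t+\rho u_i'$, a solution satisfies
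\begin{equation}\label{eq:system}
\sum_i\big(\gamma_j(u_i)-\gamma_j(u_i')\big)=O(\delta/\rho^j),\qquad 1\leq j\leq d.
\end{equation}

Let $K=K(x,\e)$ be large. Take $r_x$ so small that $|\gamma_j'(u)-x_i^{j-1}|\leq1/K$ whenever $|u-x_i|\leq r_x$ and $\rho\leq r_x$. Put $\rho_m=\rho K^{-m}$, and let $m_0$ be the largest integer with $\rho_{m_0}\geq\delta$. Then
\[
\mu_\ba=\mu_\ba[1,\rho_0]*\mu_\ba[\rho_0,\rho_1]*\dots*\mu_\ba[\rho_{m_0-1},\rho_{m_0}]*\mu_\ba[\rho_{m_0},\delta].
\]
We choose the corresponding summands of $(y,y')$ in order. At each stage we bound the mass of the choices that can be completed to a solution. The summands from $\mu_\ba[1,\rho_0]$ must lie within $\rho$ of $I$, so they have mass at most $\mu(5I)^{2n}$.

For $1\leq m\leq m_0$, let $j(m)\geq1$ be the largest $j\leq d$ with $\delta/\rho^j\leq K^{-m}$. Consider two solutions that share all summands preceding the layer $[\rho_{m-1},\rho_m]$. In the $u$-coordinates they differ by a vector $(v,v')=O(K^{1-m})$. Subtracting their equations \eqref{eq:system} and using the mean value theorem gives
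\[
L_{x,j(m)}(v-v')=O(K^{-m}).
\]
Later layers move each $y_i$ and $y_i'$ by $O(\rho_m)$. So if $(z,z')$ is the summand from the current layer, then $L_{x,j(m)}(z-z')$ is confined to a ball of radius $O(\rho_m)$ determined by the earlier summands. The constants here do not depend on $K$. By goodness and Lemma \ref{lem:fourier}, these $(z,z')$ have mass at most
\[
C_{x,\e}K^{-D_{j(m)}+\e/2}\leq K^{-D_{j(m)}+\e},
\]
provided $K$ was chosen large enough.

Now multiply these bounds over $m$, and bound the mass of the last layer by $1$. We have $K^{\e m_0}\leq\delta^{-\e}$. If $N_j$ is the number of $m$ with $j(m)\geq j$, then $\sum_mD_{j(m)}=\sum_jN_j(D_j-D_{j-1})$ and $K^{-N_j}\asymp_K\min\{1,\delta/\rho^j\}$. This gives the lemma.
\end{proof}

\subsection{The broad--narrow decomposition}

\begin{lem}\label{lem:dichotomy}
There are an integer $b$ and a finite set $\mathcal X$ of good points with the following property. Every non-empty family $\mathcal J$ of dyadic subintervals of $[0,1)$ of length $2^{-b}$ satisfies one of these alternatives.
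\begin{enumerate}
\item For some $x\in\mathcal X$, each of the sets $x_i+B(r_x)$ contains a member of $\mathcal J$.
\item The members of $\mathcal J$ are covered by disjoint dyadic intervals $H\subset[0,1)$ with $|H|\geq2^{-b}$ and $\sum|H|^\e\leq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-empty compact subsets of $[0,1]$ form a compact space in the Hausdorff metric. We assign an open neighborhood to each such set $E$.

If $\dim_HE>0$, take a good $x\in E^n$ from Proposition \ref{prop:good}. The neighborhood consists of the sets that meet each open interval $(x_i-r_x/2,x_i+r_x/2)$.

If $\dim_HE=0$, then $E$ lies in the interior of a finite disjoint union of dyadic intervals $H\subset\R$ with $\sum|H|^\e\leq1/2$. The neighborhood consists of the sets contained in that interior.

Pass to a finite subcover, and let $\mathcal X$ consist of the good points that occur in it. Take $2^{-b}$ smaller than all the numbers $r_x/2$ and $|H|$ that occur. The closure of $\bigcup\mathcal J$ lies in one of the neighborhoods. This gives (1), or gives (2) after discarding the intervals $H$ outside $[0,1)$.
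\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:uniform}}]
Fix a dyadic $r_0\leq\min_{\mathcal X}r_x$. We may assume that $\delta<r_0$. Let $\xi$ be a frequency with $\widehat{Q\mu_\ba}(\xi)\neq0$. Start with a dyadic interval $I$ of length $r_0$ such that $|\hat\nu_I(\xi)|\geq r_0|\widehat{Q\mu_\ba}(\xi)|$.

Apply Lemma \ref{lem:dichotomy}, rescaled to $I$, to the non-empty family of dyadic $J\subset I$ with
\[
|J|=2^{-b}|I|\qquad\text{and}\qquad|\hat\nu_J(\xi)|\geq2^{-b-1}|\hat\nu_I(\xi)|.
\]
In case (1) we stop. We then have $|\hat\nu_I(\xi)|^{2n}\ll\prod_i|\hat\nu_{J_i}(\xi)|^2$ for a tuple $(J_i)$ as in Lemma \ref{lem:multi}, with $x\in\mathcal X$.

In case (2), the intervals $J$ that are not covered contribute at most $\frac12|\hat\nu_I(\xi)|$. Hence $\sum_H|\hat\nu_H(\xi)|\geq\frac12|\hat\nu_I(\xi)|$, and so some $H\subsetneq I$ satisfies
\[
|\hat\nu_H(\xi)|\geq(|H|/|I|)^\e|\hat\nu_I(\xi)|.
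\]
Replace $I$ by $H$ and repeat, stopping also if the length falls below $\delta$.

The losses telescope, and the final interval has length at least $2^{-b}\delta$. Thus, for every $\xi$,
\[
|\widehat{Q\mu_\ba}(\xi)|^{2n}\ll\delta^{-2n\e}\Big(\max_{|I|<\delta}\mu_\ba(I)^{2n}+\sum_{\delta\leq|I|\leq r_0}\ \sum_{(J_i)}\ \prod_{i=1}^n|\hat\nu_{J_i}(\xi)|^2\Big).
\]
Here $I$ is dyadic, and the inner sum is over $O(1)$ tuples to which Lemma \ref{lem:multi} applies.

The first term is $\ll\norm\mu_{2n,\delta}^{2n}\ll\delta^{\tau-\e}$, and $\tau=\phi(1)$. For the second, note that $\sum_{|I|=\rho}\mu(5I)^{2n}\ll\rho^{\tau-\e}$. So by Lemma \ref{lem:multi}, the intervals of length $\rho=\delta^t$ contribute $O(\delta^{\phi(t)-2\e})$ on average over $B(1/\delta)$. There are $O(\log(1/\delta))$ lengths. Together with \eqref{eq:reduce}, this gives $\E(Q\mu,\delta)\ll\delta^{\phi_*-(4n+3)\e}$. Since $\e$ was arbitrary, the proposition follows.
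\end{proof}

\subsection{Non-trapped analytic curves}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Only the analytic case remains. The determinant has finitely many zeros on $\supp\mu$. Outside fixed neighborhoods of them, $\mu$ is dominated by a finite sum of measures $p_\omega f_\omega\mu$ with $Q\circ f_\omega$ non-degenerate on $[0,1/2]$. Proposition \ref{prop:uniform} handles this part.

Let $x_0$ be one of the zeros. After an invertible affine map of $\R^d$, the coordinates of $Q(x_0+y)$ are $y^{a_j}(1+O(y))$, with $1\leq a_1<\dots<a_d$. The determinant vanishes at $x_0$ to order $\sum a_j-\binom{d+1}2$. Our hypothesis therefore gives $\sum a_j\leq2ns_\infty$. Put $A_\rho=\operatorname{diag}(\rho^{a_j})$. As $\rho\to0$, the curves $A_\rho^{-1}Q(x_0+\rho y)$ converge smoothly to $(y^{a_j})_j$, which is non-degenerate on $1/4\leq|y|\leq2$.

For small dyadic $\rho\geq\delta$, let $\mu^{(\rho)}$ be the restriction of $\mu$ to $\{\rho/2<|x-x_0|\leq\rho\}$. It is dominated by $\sum p_\omega f_\omega\mu$, summed over those $\omega\in P_{\rho/2}$ for which $f_\omega[0,1/2]$ meets this set. These words have total weight at most $\mu(x_0+B(2\rho))$. The curves $A_\rho^{-1}Q\circ f_\omega$ all lie in one compact family of non-degenerate curves. A change of variables and Proposition \ref{prop:uniform} give
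\[
\E(Qf_\omega\mu,\delta)\leq\rho^{-\sum a_j}\,\E(A_\rho^{-1}Qf_\omega\mu,\delta)\ll\rho^{-\sum a_j}\delta^{\phi_*-\e}.
\]
By the triangle inequality,
\[
\E(Q\mu^{(\rho)},\delta)\ll\mu(x_0+B(2\rho))^{2n}\rho^{-\sum a_j}\delta^{\phi_*-\e}\ll\delta^{\phi_*-2\e}.
\]
The ball $x_0+B(\delta)$ contributes $\ll\mu(x_0+B(\delta))^{2n}\ll\delta^{\tau-\e}$. Summing the $O(\log(2/\delta))$ pieces by the triangle inequality completes the proof.
\end{proof}

\section{Lower bounds: Proof of Proposition \ref{prop:lower}}

The map $Q$ is Lipschitz on $[0,1/2]$. Counting in \eqref{eq:count} only the tuples in which $y_i$ and $y_i'$ are close for each $i$, we get
\[
\E(\nu,\delta)\gg\norm\mu_{2,\delta}^{2n}=\delta^{ns+o(1)}.
\]
If $Q$ is a graph, then the first marginal of $\nu^{*n}$ is $\mu^{*n}$. Cauchy--Schwarz in the other coordinates gives
\[
\E(\nu,\delta)\gg\delta^{d-1}\E(\mu,\delta)=\delta^{d-1+s_n+o(1)}.
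\]

It remains to treat $b_k$ for $2\leq k\leq d$. Put $\rho=\delta^{1/k}$. When there are overlaps, the restriction of $\mu$ to an interval of length $\rho$ can be smoother than a single copy of $\mu$. Proposition \ref{prop:cluster} supplies enough pieces that are not.

\begin{lem}\label{lem:pieces}
Let $\e>0$. For all small $\delta$ there are measures $\theta_J$, each with support of diameter $O(\rho)$, such that
\[
\sum_J\theta_J\leq\mu\qquad\text{and}\qquad\sum_J\E(\theta_J,\delta)\geq\rho^{\tau+(k-1)s_n+\e}.
\]
\end{lem}

\begin{proof}
If $s_n=1$, take $\theta_J=\mu|_J$ for $J\in\D_\rho$. Cauchy--Schwarz gives $\E(\theta_J,\delta)\gg\mu(J)^{2n}\delta/\rho$, and Lemma \ref{lem:limits} finishes this case.

Suppose that $s_n<1$. Then $\tau\leq(2n-1)s<2n-1$. Consider the system $\eta_\ba=\mu_\ba$ in $\R$, with $q=2n$. By \eqref{eq:types}, \eqref{eq:few} and the triangle inequality, $\alpha_1\leq\tau+2nh$. If $h$ is small, we therefore have $\alpha_1<q-1\leq\alpha_0+q-1$. Proposition \ref{prop:cluster}, with $M=k$, gives $\ba\in T_\rho$ such that
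\[
\sum_{J\in\D_\delta}\mu_\ba(J)^{2n}\gg\rho^{\tau+\e/2}.
\]
Put $\theta_J=(\mu_\ba|_J)*S_{\lambda_\ba}\mu$ for $J\in\D_\delta$. Then $\sum\theta_J\leq\mu$ by \eqref{eq:types}. Since $|J|=\delta$, we have $\E(\theta_J,\delta)\asymp\mu_\ba(J)^{2n}\E(\mu,\rho^{k-1})$. Now apply Lemma \ref{lem:limits}.
\end{proof}

For each $\theta_J\neq0$, choose $x_J\in\supp\theta_J$ and put $V_J(x)=((x-x_J)^j)_{1\leq j<k}$. By Taylor's theorem, $Q$ agrees on $\supp\theta_J$, up to $O(\rho^k)=O(\delta)$, with an affine function of $V_J$ having bounded coefficients. Since $\mu^{2n}\geq\sum_J\theta_J^{2n}$, formula \eqref{eq:count} gives
\[
\E(\nu,\delta)\gg\sum_J\E(V_J\theta_J,\delta).
\]
The $j$-th coordinate of $(V_J\theta_J)^{*n}$ ranges over $O(\rho^{j-k})$ intervals of length $\delta$. Cauchy--Schwarz in the coordinates $2\leq j<k$ therefore yields
\[
\E(V_J\theta_J,\delta)\gg\rho^{\binom{k-1}2}\E(\theta_J,\delta).
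\]
By Lemma \ref{lem:pieces}, $\E(\nu,\delta)\gg\rho^{kb_k+\e}\geq\delta^{b_k+\e}$. This proves Proposition \ref{prop:lower}. \qed

\section{Large real exponents: Proof of Theorem \ref{thm:large}}

Let $Q(x)=(x,g(x))$, and write frequencies as $(\xi_1,\zeta)\in\R\times\R^{d-1}$. Put $\psi=\zeta\cdot g$ and $T=\max\{2,|\zeta|\}$. We need a discrete form of \cite[Proposition 1.5]{AK}. Its proof follows Kaufman's method \cite{Ka}, as developed in \cite{ACWW,BB}.

\begin{lem}\label{lem:decay}
There is $c\in(0,1)$ such that, for all $\xi_1$, $\zeta$ and $\lambda$,
\[
\Big|\sum_{\omega\in P_{T^{-2}},\ \lambda_\omega=\lambda}p_\omega\,e(\xi_1t_\omega+\psi(t_\omega))\Big|\ll T^{-c}.
\]
\end{lem}

\begin{proof}
We may assume that $T=|\zeta|$ is large. By compactness, $\max_{2\leq j\leq d'}|\psi^{(j)}|\gg T$ on $[0,1/2]$. Here $d'=d$ in the non-degenerate case, and $d'$ depends on $g$ in the analytic case. So $[0,1/2]$ splits into $O(1)$ intervals, on each of which one fixed derivative has modulus $\gg T$. Rolle's theorem and van der Corput's sublevel set estimate now show that, for every $a$,
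\begin{equation}\label{eq:sublevel}
\{|\psi'-a|\ll T^{2/3}\}\text{ is covered by $O(1)$ intervals of length }T^{-1/(3d')}.
\end{equation}

Write $\omega=\omega'\omega''$ with $\omega'\in P_{T^{-2/3}}$. At the cost of a factor $(\log T)^{O(1)}$, we may fix $\lambda'=\lambda_{\omega'}$. The range of $\omega''$ is then independent of $\omega'$. Let $\beta=\sum p_{\omega''}[t_{\omega''}]$, summed over this range. By Taylor's theorem, the modulus of the sum is at most
\begin{equation}\label{eq:average}
\sum_{\omega'}p_{\omega'}\big|\hat\beta\big(\lambda'\xi_1+\lambda'\psi'(t_{\omega'})\big)\big|+O(T^{-1/3}).
\end{equation}
The frequencies here lie in a union $Y$ of $O(T^{1/3})$ consecutive unit intervals. By \eqref{eq:sublevel} and $s_\infty>0$, those in any one unit interval have total weight $O(T^{-c_0})$, for some $c_0>0$.

By Tsujii's theorem we may choose $n$ with $1-s_n<c_0$. We have $\beta*S_{\lambda/\lambda'}\mu\leq\mu$ and $|\lambda/\lambda'|\asymp T^{-4/3}$. So Lemmas \ref{lem:fourier} and \ref{lem:limits} give
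\[
\int_Y|\hat\beta|^{2n}\ll T^{1/3}\E(\mu,T^{-1/3})\ll T^{c_0/2}.
\]
Since $|\hat\beta|\leq1$ and $\hat\beta$ is $O(1)$-Lipschitz, $\sup_I|\hat\beta|^{2n+1}\ll\int_I|\hat\beta|^{2n}$ for every unit interval $I$. By H\"older's inequality, the $(2n+1)$-th power of the sum in \eqref{eq:average} is $O(T^{-c_0/2})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:large}}]
Let $A(R)=\norm{\hat\mu}_{L^p(-R,R)}$. For $R\geq1$ we have $A(R)\gg1$. The triangle inequality over $P_{1/2}$ gives $A(R)\ll A(R/2)$. In particular, our affine normalizations do not affect the statement.

A function $H\in C^2[0,1/2]$ has a compactly supported extension with $|\hat H(y)|\ll\norm H_{C^2}(1+|y|)^{-2}$. Write $\widehat{H\mu}$ as an integral of translates of $\hat\mu$, and use $|\hat\mu|\leq1$ when $|y|>R/2$. This gives
\begin{equation}\label{eq:multiplier}
\norm{\widehat{H\mu}}_{L^p(-R/2,R/2)}\ll\norm H_{C^2}\big(A(R)+R^{1/p-1}\big)\ll\norm H_{C^2}A(R).
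\end{equation}

For the lower bound, take $H=e(\psi)-1$, so that $\norm H_{C^2}\ll|\zeta|$ for $|\zeta|\leq1$. By \eqref{eq:multiplier}, all $\zeta$ in a small fixed ball satisfy
\[
\norm{\hat\nu(\cdot,\zeta)}_{L^p(-R,R)}\geq A(R/2)-O(|\zeta|A(R))\gg A(R).
\]
Integrating the $p$-th power over that ball gives $\norm{\hat\nu}_{L^p(B(R))}\gg A(R)$.

For the upper bound, let $H_\omega=e(\psi\circ f_\omega-\psi(t_\omega))-1$ for $\omega\in P_{T^{-2}}$. Then $\norm{H_\omega}_{C^2}\ll T^{-1}$, and
\[
\hat\nu(\xi_1,\zeta)=\sum_{\omega\in P_{T^{-2}}}p_\omega\,e(\xi_1t_\omega+\psi(t_\omega))\big(\hat\mu+\widehat{H_\omega\mu}\big)(\lambda_\omega\xi_1).
\]
Group the terms containing $\hat\mu$ by the $(\log T)^{O(1)}$ values of $\lambda_\omega$, and apply Lemma \ref{lem:decay}. Bound the remaining terms by \eqref{eq:multiplier}. Since $|\lambda_\omega|\asymp T^{-2}$ and $|\lambda_\omega|\leq1/2$, we obtain
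\[
\norm{\hat\nu(\cdot,\zeta)}_{L^p(-R,R)}^p\ll T^{2-cp/2}A(R)^p.
\]
This is integrable over $\zeta\in\R^{d-1}$ as soon as $p>2(d+1)/c$.
\end{proof}

\begin{thebibliography}{ACWW}

\bibitem[ACWW]{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, Math. Ann. (2025).

\bibitem[AK]{AK} A. Algom and O. Khalil, \emph{$L^2$-flattening of self-similar measures on non-degenerate curves}, arXiv:2507.07321.

\bibitem[AO]{AO} A. Algom and T. Orponen, \emph{Uniformly perfect measures on strictly convex planar graphs are $L^2$-flattening}, arXiv:2509.09354.

\bibitem[ACK]{ACK} G. I. Arkhipov, V. N. Chubarikov and A. A. Karatsuba, \emph{Trigonometric sums in number theory and analysis}, de Gruyter, 2004.

\bibitem[BB]{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, arXiv:2401.01241.

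\bibitem[Bi]{Bi} K. D. Biggs, \emph{Efficient congruencing in ellipsephic sets: the general case}, arXiv:1912.04351.

\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem[CD+]{CDG} A. Chang, J. de Dios Pont, R. Greenfeld, A. Jamneshan, Z. K. Li and J. Madrid, \emph{Decoupling for fractal subsets of the parabola}, arXiv:2012.11458.

\bibitem[CS]{CS} E. Corso and P. Shmerkin, \emph{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

\bibitem[DF]{DF} C. Demeter and Y. Fu, \emph{Decoupling for AD-regular sets on the parabola}, arXiv:2605.24109.

\bibitem[FL]{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. 92 (2009).

\bibitem[GSSY]{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, arXiv:1504.04893.

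\bibitem[Ho]{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012).

\bibitem[Ka]{Ka} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26 (1984).

\bibitem[Or]{Or} T. Orponen, \emph{Additive properties of fractal sets on the parabola}, Ann. Fenn. Math. 48 (2023).

\bibitem[OPP]{OPP} T. Orponen, C. Puliatti and A. Py\"or\"al\"a, \emph{On Fourier transforms of fractal measures on the parabola}, arXiv:2401.17867.

\bibitem[PS]{PS} Y. Peres and B. Solomyak, \emph{Existence of $L^q$ dimensions and entropy dimension for self-conformal measures}, Indiana Univ. Math. J. 49 (2000).

\bibitem[Sh]{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019).

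\bibitem[Ts]{Ts} M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. 30 (2015).

\bibitem[Va]{Va} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019).

\bibitem[ZZ]{ZZ} Yingyu Zhao and Yunhao Zhao, \emph{Sharp $L^6$ Fourier estimates for Frostman measures on planar curves}, arXiv:2612.20912.

\end{thebibliography}

\end{document}
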